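\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Kolmogorov measures need not be homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the early 1930s Kolmogorov gave an axiomatic definition of $k$-dimensional measure in $\RR^n$: a measure that is not increased by $1$-Lipschitz maps and equals $1$ on the unit $k$-cube. Must such a measure satisfy $\mu(tE)=t^k\mu(E)$? We show that the answer is no whenever $1\le k<n$. In fact, for a suitable compact set $E$, every nondecreasing function occurs as $t\mapsto\mu(tE)$. We also prove that the scaling law is forced on all Souslin subsets of a Souslin set exactly when that set is covered by countably many Lipschitz images of the $k$-cube, and that the law can fail for measures within a factor $1+\varepsilon$ of Hausdorff measure.
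\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le k<n$, and regard $\RR^k$ as a coordinate subspace of $\RR^n$. In \cite{Ko} A.~N.~Kolmogorov proposed the following axioms for length, area and their higher dimensional analogues.

\begin{definition}
A function $\mu$ from the Souslin subsets of $\RR^n$ to $[0,\infty]$ is a ($k$-dimensional) \emph{Kolmogorov measure} if
\begin{enumerate}
\item[(K1)] $\mu(A)\le\sum_i\mu(A_i)$ whenever countably many sets $A_i$ cover $A$;
\item[(K2)] $\mu(A)\ge\sum_i\mu(A_i)$ whenever the $A_i$ are countably many pairwise disjoint subsets of $A$;
\item[(K3)] $\mu(f(A))\le\mu(A)$ for every $1$-Lipschitz map $f\colon A\to\RR^n$;
\item[(K4)] $\mu([0,1]^k)=1$.
\end{enumerate}
\end{definition}

The normalized Hausdorff measure $\HH^k$ is an example. We call a set \emph{rectifiable} if it can be covered by countably many Lipschitz images of $[0,1]^k$; note that no exceptional null set is allowed. On such sets the axioms determine the measure.

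\begin{theorem}[A.~N.~Kolmogorov]\label{t:K}
All Kolmogorov measures agree with each other, and hence with $\HH^k$, on rectifiable Souslin sets.
\end{theorem}

Kolmogorov also showed that there are a smallest and a largest Kolmogorov measure. A.~G.~Vitushkin, L.~D.~Ivanov and M.~S.~Melnikov \cite{VIM} proved that for $k=1$ the smallest one is not comparable with $\HH^1$; see also T.~Keleti \cite{Ke}. For other work on axiomatic descriptions of Hausdorff measure see V.~A.~Zhil'tsov \cite{Z} and M.~J\r{u}za \cite{J}.

Similarities do not appear in the axioms. Still, if $\mu$ is a Kolmogorov measure, then so is $E\mapsto t^{-k}\mu(tE)$, where $tE=\{tx:x\in E\}$. It follows that the smallest and the largest Kolmogorov measure satisfy
\begin{equation}\label{e:hom}
\mu(tE)=t^k\mu(E),
\end{equation}
just as $\HH^k$ does. By Theorem~\ref{t:K}, every Kolmogorov measure satisfies \eqref{e:hom} on rectifiable sets.

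\begin{question}\label{q}
Does every Kolmogorov measure satisfy \eqref{e:hom} for all Souslin sets $E\subseteq\RR^n$ and all $t>0$?
\end{question}

To our recollection this question goes back to \cite{Ko} itself, although we have not been able to check the attribution against the original text. We know of no published answer. By (K3) the function $t\mapsto\mu(tE)$ is nondecreasing. Our main result says that nothing more can be deduced about it, so the answer to Question~\ref{q} is negative.

\begin{theorem}\label{t:main}
There is a compact set $E\subseteq\RR^n$ with the following property. For every nondecreasing function $\theta\colon(0,\infty)\to[0,\infty]$ there is a Kolmogorov measure $\mu$ such that $\mu(tE)=\theta(t)$ for all $t>0$.
\end{theorem}

We can also tell exactly which sets contain counterexamples. Call a Borel measure \emph{purely unrectifiable} if it vanishes on every Lipschitz image of $[0,1]^k$.

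\begin{theorem}\label{t:char}
Let $A\subseteq\RR^n$ be a Souslin set.
\begin{enumerate}[(i)]
\item If $A$ is rectifiable, then \eqref{e:hom} holds for all Kolmogorov measures $\mu$, all Souslin sets $E\subseteq A$ and all $t>0$.
\item If $A$ is not rectifiable, then there are a compact set $E\subseteq A$ and a Kolmogorov measure $\mu$ such that $\mu(E)=0$ and $\mu(tE)=\infty$ for all $t>1$.
\item If $A$ carries a purely unrectifiable Borel probability measure, then the set $E$ in Theorem~\ref{t:main} can be chosen inside $A$.
\item If $A$ carries no such measure, then for all Kolmogorov measures $\mu$ and all Souslin sets $E\subseteq A$, equation \eqref{e:hom} holds whenever both sides are finite.
\end{enumerate}
\end{theorem}

The sets constructed for these two theorems are $\HH^k$-null. One might hope to save \eqref{e:hom} by considering only sets of positive and finite Hausdorff measure, or only measures comparable with $\HH^k$. The next theorem shows that even both restrictions together are not enough.

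\begin{theorem}\label{t:close}
There is a compact set $E\subseteq\RR^n$ with $0<\HH^k(E)<\infty$ and the following property. Let $\varepsilon>0$, and let $\theta$ be a nondecreasing function with $0\le\theta(t)\le\varepsilon t^k$ for all $t>0$. Then there is a Kolmogorov measure $\mu$ such that
\[
\HH^k\le\mu\le(1+\varepsilon)\HH^k\qquad\text{and}\qquad \mu(tE)=t^k\HH^k(E)+\theta(t)\quad\text{for all }t>0.
\]
\end{theorem}

All three results rest on a rigidity property. We construct sets $E$ such that a Lipschitz map defined on a part of $E$ can cover a non-negligible part of $E$ only with its fixed points. Then countably many $1$-Lipschitz images of smaller copies of $E$ cover only a negligible part of $tE$, and we are free to prescribe the measure of $tE$.

Section~\ref{s:prel} contains the notation and the known results that we use. Theorems~\ref{t:main}, \ref{t:char} and~\ref{t:close} are proved in Section~\ref{s:proof}, and Section~\ref{s:open} lists two questions that remain.

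\section{Preliminaries}\label{s:prel}

We write $B(x,r)$ for closed balls, $|F|$ for the cardinality of a finite set $F$, $\Lip(f)$ for the Lipschitz constant of $f$, and $\lambda$ for Lebesgue outer measure on $\RR^k$. We use the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$. Since Lipschitz maps between subsets of Euclidean spaces have Lipschitz extensions to the whole space, Lipschitz images of rectifiable sets are rectifiable.

An outer measure $\nu$ on $\RR^n$ is \emph{metric} if $\nu(X\cup Y)=\nu(X)+\nu(Y)$ whenever $\dist(X,Y)>0$. All Souslin sets are measurable for a metric outer measure, see \cite[Chapter~1]{R}. We extend finite Borel measures to metric outer measures in the usual way. For such a measure, every Souslin set of positive measure has a compact subset of positive measure.

We need the following two results.

\begin{theorem}[S.~Solecki \cite{S}]\label{t:S}
Let $\mathcal F$ be a family of closed subsets of a Polish space. If a Souslin set cannot be covered by countably many members of $\mathcal F$, then it has a $G_\delta$ subset that cannot be so covered either.
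\end{theorem}

\begin{lemma}[{\cite[3.2.2]{F}}]\label{l:F}
Let $f\colon\RR^k\to\RR^N$ be Lipschitz and let $L>1$. The set where $f$ has an injective derivative can be partitioned into countably many Borel sets $B_i$ with linear automorphisms $T_i$ of $\RR^k$ such that $f\circ T_i^{-1}$ is $L$-bi-Lipschitz on $T_i(B_i)$.
\end{lemma}

For completeness we recall how Kolmogorov's theorem follows from Lemma~\ref{l:F} and the area formula \cite[3.2.3]{F}.

\begin{proof}[Proof of Theorem~\ref{t:K}]
Let $\mu$ be a Kolmogorov measure. On the Borel subsets of $\RR^k$ it is a normalized translation invariant measure, so it equals $\lambda$. Let $B\subseteq\RR^k$ be Borel and $h\colon B\to\RR^n$ be $L$-Lipschitz. Then $h(B)$ is a $1$-Lipschitz image of $LB$, so $\mu(h(B))\le L^k\lambda(B)$. If $h$ is $L$-bi-Lipschitz, then in the same way $\mu(h(B))\ge L^{-k}\lambda(B)$. These bounds hold for $\HH^k$ as well.

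Let $f\colon\RR^k\to\RR^n$ be Lipschitz, and let $Z$ be the Borel set of those points of $[0,1]^k$ where $f$ has no injective derivative. The area formula gives $\HH^k(f(Z))=0$. Apply Lemma~\ref{l:F} with $L=2$ to the injective map $f_\varepsilon(x)=(f(x),\varepsilon x)$, and put $Z_i=Z\cap B_i$. The sets $Z_i$ cover almost all of $Z$, so
\[
\mu(f(Z))\le 2^k\sum_i\lambda(T_i(Z_i))\le 4^k\sum_i\HH^k(f_\varepsilon(Z_i))=4^k\int_Z Jf_\varepsilon\,d\lambda ,
\]
where $J$ denotes the Jacobian. Letting $\varepsilon\to0$ gives $\mu(f(Z))=0$.

Let $K=f([0,1]^k)$. By Lemma~\ref{l:F}, for each $L>1$ every Borel subset of $K$ is a disjoint union of a Borel subset of $f(Z)$ and countably many $L$-bi-Lipschitz images of Borel subsets of $\RR^k$. Letting $L\to1$, we see that $\mu=\HH^k$ on the Borel subsets of $K$. A Souslin subset of $K$ lies between two Borel subsets of $K$ of the same $\HH^k$ measure, so equality holds for it too. Finally, a rectifiable Souslin set is a countable disjoint union of Souslin subsets of such sets $K$.
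\end{proof}

\section{The proofs}\label{s:proof}

\begin{definition}
Let $E\subseteq\RR^n$ be compact, and let $\nu$ be a metric outer measure on $\RR^n$ with $\nu(\RR^n\setminus E)=0$. We call the pair $(E,\nu)$ \emph{rigid} if
\begin{enumerate}
\item[(R1)] $\nu(R)=0$ for every rectifiable set $R$;
\item[(R2)] $\nu(\{g(x):x\in X,\ g(x)\ne x\})=0$ for every $X\subseteq E$ and every Lipschitz map $g\colon X\to\RR^n$.
\end{enumerate}
\end{definition}

We prove three lemmas. The first turns rigid pairs into Kolmogorov measures, and the other two supply rigid pairs. The covering construction in the first lemma is of the same kind as the one that defines Kolmogorov's largest measure.

\begin{lemma}\label{l:measure}
Let $(E,\nu)$ be rigid, and let $\theta\colon(0,\infty)\to[0,\infty]$ be nondecreasing. Then there is a Kolmogorov measure $\mu$ such that
\[
\mu(tE)=t^k\HH^k(E)+\theta(t)\nu(E)\quad\text{for all }t>0.
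\]
If, moreover, $\nu\le\HH^k$ and $\theta(t)\le\varepsilon t^k$ for all $t$, then $\mu$ can be chosen so that $\HH^k\le\mu\le(1+\varepsilon)\HH^k$.
\end{lemma}

\begin{proof}
A \emph{tile} is a set $T\subseteq\RR^n$, given in one of the following ways, together with the indicated \emph{cost}.
\begin{enumerate}
\item $T$ is rectifiable. The cost is $0$.
\item $T=f(sX)$, where $X\subseteq E$, $s>0$ and $f\colon sX\to\RR^n$ is $1$-Lipschitz. The cost is $\theta(s)\nu(X)$.
\item $T$ is arbitrary. The cost is $\varepsilon\HH^k(T)$.
\end{enumerate}
Tiles of type (3) are allowed only when we prove the last sentence of the lemma. For $S\subseteq\RR^n$ let $\sigma(S)$ be the infimum of the total costs of countable covers of $S$ by tiles. Then $\sigma$ is an outer measure that vanishes on rectifiable sets.

Let $h\colon S\to\RR^n$ be $1$-Lipschitz. If $T$ is a tile, then $h(T\cap S)$ is a tile of the same type and of no larger cost. For type (2) this is seen by replacing $X$ with
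\[
X_S=\{x\in X:f(sx)\in S\}
\]
and $f$ with $h\circ f$. Hence $\sigma(h(S))\le\sigma(S)$.

Next, suppose that $\dist(S,S')>0$. For every tile $T$, the costs of $T\cap S$ and $T\cap S'$ add up to at most the cost of $T$. This is clear for types (1) and (3). For type (2) we have $\dist(X_S,X_{S'})\ge\dist(S,S')/s>0$, so $\nu(X_S)+\nu(X_{S'})\le\nu(X)$. Thus $\sigma$ is a metric outer measure.

Let $\mu$ be the restriction of $\HH^k+\sigma$ to the Souslin sets. These sets are measurable, so (K1) and (K2) hold. We have checked (K3), and (K4) holds because $\sigma([0,1]^k)=0$. If tiles of type (3) are allowed, then $\sigma\le\varepsilon\HH^k$.

It remains to show that $\sigma(tE)=\theta(t)\nu(E)$. The set $tE$ is itself a tile with this cost. For the lower bound we claim that every tile $T$ satisfies
\begin{equation}\label{e:cost}
\operatorname{cost}(T)\ge\theta(t)\,\nu(t^{-1}T).
\end{equation}
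For type (1) this follows from (R1). For type (3) it follows from $\nu(t^{-1}T)\le t^{-k}\HH^k(T)$. Now let $T=f(sX)$ be of type (2). Then $t^{-1}T=g(X)$, where
\[
g(x)=t^{-1}f(sx),\qquad \Lip(g)\le s/t.
\]
Let $X_0\subseteq X$ be the set of fixed points of $g$. By (R2) we have $\nu(g(X))\le\nu(X_0)$. If $s<t$, then $X_0$ has at most one point, so $\nu(X_0)=0$ by (R1). If $s\ge t$, then $\theta(t)\nu(X_0)\le\theta(s)\nu(X)$. In both cases \eqref{e:cost} holds.

If tiles $T_i$ cover $tE$, then the sets $t^{-1}T_i$ cover $E$. Summing \eqref{e:cost} shows that their total cost is at least $\theta(t)\nu(E)$.
\end{proof}

In the next construction we refine only one piece of a Cantor set at a time. At the scale where this piece splits into a large number of parts, the rest of the set consists of far fewer tiny clusters, and a Lipschitz image of each cluster can meet only one of the parts.

\begin{lemma}\label{l:cantor}
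Let $A\subseteq\RR^n$ be a Souslin set.
\begin{enumerate}[(a)]
\item If $A$ carries a purely unrectifiable Borel probability measure, then there is a rigid pair $(E,\nu)$ with $E\subseteq A$, $\HH^k(E)=0$ and $\nu(E)=1$.
\item If $A$ is not rectifiable, then there is a rigid pair $(E,\nu)$ with $E\subseteq A$, $\HH^k(E)=0$ and $\nu(E)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two cases together. In case (a), restrict the given measure to a compact subset of $A$ of positive measure. Call the restriction $\rho$, and let $G\subseteq A$ be its support. In case (b), Theorem~\ref{t:S} gives a $G_\delta$ subset of $A$ that is not rectifiable. Remove from it all of its relatively open rectifiable subsets. Their union is rectifiable by the Lindel\"of property, so we are left with a nonempty $G_\delta$ set $G\subseteq A$ that has no nonempty relatively open rectifiable subset. In both cases write $G=\bigcap_{m\ge1}U_m$ with $U_m$ open.

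Let $\KK_m$ be the family of the images of all $m$-Lipschitz maps $[0,1]^k\to B(0,m)$. It is compact in the Hausdorff metric by the Arzel\`a--Ascoli theorem. Every Lipschitz image of $[0,1]^k$ belongs to $\KK_m$ for all large $m$.

\medskip
\emph{The construction.} We define finite lists $F_m$ of distinct points of $G$, and radii $r_m>0$. Let $F_0$ consist of one point, and let $r_0=1$. At step $m\ge1$, let $x_m$ be the first entry of $F_{m-1}$, and put
\[
N_m=|F_{m-1}|,\qquad D_m=B(x_m,r_{m-1}),\qquad G_m=G\cap B(x_m,r_{m-1}/2).
\]
We will choose a nonempty finite set $Y_m\subseteq G_m$ and, in case (a), positive weights $w_m(y)$, $y\in Y_m$, with sum $1$. The list $F_m$ is obtained from $F_{m-1}$ by deleting the first entry and appending the points of $Y_m$ at the end. Then we take $r_m\le r_{m-1}/2$ so small that $|F_m|r_m^k\le1/m$, that $B(y,r_m)\subseteq U_m$ for all $y\in F_m$, and that
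\begin{equation}\label{e:sep}
\dist\bigl(B(y,r_m),B(y',r_m)\bigr)>2mr_m\quad\text{for all distinct }y,y'\in F_m.
\end{equation}

For $S\subseteq\RR^n$ let
\[
Y_m(S)=\{y\in Y_m:S\cap B(y,r_m)\ne\emptyset\}.
\]
In case (a) we say that $S$ is \emph{$m$-small} if the total weight of $Y_m(S)$ is at most $1/m$. In case (b) we say that $S$ is \emph{$m$-small} if $Y_m(S)\ne Y_m$. We claim that the choices can be made so that
\begin{equation}\label{e:small}
S\text{ is $m$-small whenever }S\in\KK_m\text{ or }|Y_m(S)|\le N_m.
\end{equation}

Consider case (a). Since $x_m$ is in the support of $\rho$, we have $\rho(G_m)>0$. Let $\rho_m$ be the normalized restriction of $\rho$ to $G_m$. There is a $\delta>0$ such that the closed $2\delta$-neighbourhood of every $K\in\KK_m$ has $\rho_m$ measure at most $1/m$. Otherwise compactness would give a $K\in\KK_m$ all of whose neighbourhoods have measure at least $1/m$, whereas $\rho_m(K)=0$. As $\rho_m$ has no atoms, almost all of $G_m$ can be partitioned into finitely many Borel sets, each with diameter at most $\delta$ and with positive measure at most $1/(mN_m)$. Let $Y_m$ contain one point from each part, and let its weight be the $\rho_m$ measure of that part. Require also that $r_m\le\delta$. If $K\in\KK_m$, then the parts that correspond to $Y_m(K)$ lie within distance $2\delta$ of $K$, so $K$ is $m$-small. Any $N_m$ points of $Y_m$ have total weight at most $1/m$. Thus \eqref{e:small} holds.

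Consider case (b). The set $G_m$ is not rectifiable, so the open sets $\{K\in\KK_m:y\notin K\}$, $y\in G_m$, cover $\KK_m$. Hence there is a finite set $Y_m\subseteq G_m$ that is contained in no member of $\KK_m$. Since $G_m$ is infinite, we may enlarge $Y_m$ so that $|Y_m|>N_m$. The function $K\mapsto\max_{y\in Y_m}\dist(y,K)$ is positive and continuous on $\KK_m$. If we require also that $r_m$ is less than its minimum, then \eqref{e:small} holds.

\medskip
\emph{The pair $(E,\nu)$.} Define
\[
E=\bigcap_{m\ge0}\ \bigcup_{y\in F_m}B(y,r_m).
\]
This is a decreasing intersection of compact sets, and the conditions on $r_m$ give $E\subseteq G$ and $\HH^k(E)=0$. For every $j$, the sets $E\cap B(y,r_j)$, $y\in F_j$, are nonempty, are relatively open in $E$, and form a partition of $E$. Put $M_j=\{j+1,\dots,j+|F_j|\}$. Since new points are always appended at the end, the points $x_m$, $m\in M_j$, are exactly the entries of $F_j$. Therefore this partition consists of the sets
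\begin{equation}\label{e:part}
E\cap B(x_m,r_j)=E\cap D_m=\bigcup_{y\in Y_m}\bigl(E\cap B(y,r_m)\bigr),\qquad m\in M_j.
\end{equation}

In case (a), give mass $1$ to the point of $F_0$, and at step $m$ divide the mass of $x_m$ among the points of $Y_m$ according to their weights. The resulting atomic measures converge weakly to a Borel probability measure $\nu$ on $E$ with
\[
\nu(B(y,r_m))=w_m(y)\,\nu(D_m)\quad\text{for all }y\in Y_m.
\]
In case (b), let $\nu(S)=0$ if $S\cap E$ is meagre in $E$, and $\nu(S)=\infty$ otherwise. This is a metric outer measure, and $\nu(E)=\infty$ by the Baire category theorem.

In both cases,
\begin{equation}\label{e:null}
\text{if $S$ is $m$-small for all large $m$, then }\nu(S)=0.
\end{equation}
Indeed, in case (a), for all large $j$ we obtain from \eqref{e:part} that
\[
\nu(S)\le\sum_{m\in M_j}\frac{\nu(D_m)}{m}\le\frac1j.
\]
In case (b), every nonempty relatively open subset of $E$ contains $E\cap D_m$ for arbitrarily large $m$. So it contains a set $E\cap B(y,r_m)$, $y\in Y_m$, that misses $S$. Thus $S\cap E$ is nowhere dense in $E$.

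\medskip
\emph{Rigidity.} Property (R1) is immediate from \eqref{e:small} and \eqref{e:null}. To prove (R2), let $X\subseteq E$, let $g\colon X\to\RR^n$ be Lipschitz, and let $\eta>0$. It suffices to show that
\[
S=\{g(x):x\in X,\ |g(x)-x|>\eta\}
\]
is $\nu$-null. Let $m$ be so large that $m\ge\Lip(g)$ and $2r_{m-1}\le\eta$. Two points at distance greater than $\eta$ cannot both lie in $D_m$, so
\[
S\cap D_m\subseteq g(X\setminus D_m).
\]
The set $X\setminus D_m$ is covered by the $N_m-1$ balls $B(y,r_m)$ with $y\in F_{m-1}\setminus\{x_m\}$. The part of $X$ in any one of them has an image of diameter at most $2mr_m$. By \eqref{e:sep}, this image meets at most one of the balls $B(y',r_m)$, $y'\in Y_m$. The latter balls lie in $D_m$, so $|Y_m(S)|\le N_m$. Hence $S$ is $m$-small by \eqref{e:small}, and $\nu(S)=0$ by \eqref{e:null}.
\end{proof}

A set of positive $\HH^k$ measure cannot consist of so few tiny clusters. In the last lemma we use instead a set that, at a suitable scale, looks $(k+1)$-dimensional in one place and $k$-dimensional everywhere else.

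\begin{lemma}\label{l:graph}
There is a rigid pair $(E,\nu)$ such that $\nu(E)=1$, $\nu\le\HH^k$ and $\HH^k(E)<\infty$.
\end{lemma}

\begin{proof}
Let $I=[0,1)^k$. By a cube we mean a half-open dyadic subcube of $I$, including $I$ itself. Let $Q_1,Q_2,\dots$ be a sequence in which every cube appears infinitely often and $Q_m$ has side length at least $2^{-m}$. Put
\[
\delta_m=2^{-3m^2},\qquad \eta_m=2^{-m}\delta_m.
\]
Then $\delta_{m+1}\le\sum_{j>m}2^j\delta_j\le\eta_m$. For $x=(x_1,\dots,x_k)\in I$ let $d_m(x)\in\{0,\dots,2^m-1\}$ be the residue of $\lfloor x_1/\eta_m\rfloor$ modulo $2^m$, and define
\[
u(x)=\sum_{m\ge1}\delta_m\,d_m(x)\,\mathbf 1_{Q_m}(x).
\]
The $m$th term is constant on cubes of side $\eta_m$. Therefore, for every cube $P$ of side $\delta_m$ there is a constant $c_P$ such that
\begin{equation}\label{e:u}
0\le u(x)-c_P-\delta_m\,d_m(x)\,\mathbf 1_{Q_m}(x)\le\eta_m\quad\text{for all }x\in P.
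\end{equation}

Let $\Gamma\subseteq\RR^{k+1}\subseteq\RR^n$ be the graph of the Borel function $u$, and let $\Gamma_Q$ be its part over a cube $Q$. By \eqref{e:u}, the part over a cube of side $\eta_m$ has diameter at most $\sqrt{k+1}\,\eta_m$. Hence $\HH^k(\Gamma)<\infty$. The formula
\[
\nu_0(S)=\lambda\bigl(\{x\in I:(x,u(x))\in S\}\bigr)
\]
defines a metric outer measure of total mass $1$, concentrated on $\Gamma$. Since the projection onto $\RR^k$ is $1$-Lipschitz, $\nu_0\le\HH^k$.

Let $Q$ be a cube, let $S\subseteq\RR^n$, and let $C>0$. Suppose that for every $m$ with $Q_m=Q$ the set $S$ can be covered by $\delta_m^{-k}$ sets of diameter at most $C\delta_m$. We claim that then
\begin{equation}\label{e:graph}
\nu_0(S\cap\Gamma_Q)=0.
\end{equation}
Fix such an $m$, and let $V$ be one of the covering sets. The projection of $V$ meets at most $(C+2)^k$ cubes $P\subseteq Q$ of side $\delta_m$. For each such $P$, by \eqref{e:u} the function $d_m$ takes at most $C+2$ values on the projection of $V\cap\Gamma_P$. Each value is taken on a subset of $P$ of measure $2^{-m}\delta_m^k$. Summing over the covering sets, we get
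\[
\nu_0(S\cap\Gamma_Q)\le(C+2)^{k+1}2^{-m}.
\]
As $m$ can be arbitrarily large, \eqref{e:graph} follows.

Taking $Q=I$ in \eqref{e:graph} shows that $\nu_0$ vanishes on Lipschitz images of $[0,1]^k$. Now let $X\subseteq\Gamma$ and let $g\colon X\to\RR^n$ be Lipschitz. If $Q_m=Q$ and $P$ is a cube of side $\delta_m$ disjoint from $Q$, then $\Gamma_P$ has diameter at most $\sqrt{k+1}\,\delta_m$ by \eqref{e:u}. So \eqref{e:graph} applies to $S=g(X\setminus\Gamma_Q)$. Distinct points of $\Gamma$ have distinct projections, and therefore
\[
\Gamma\cap\{g(z):z\in X,\ g(z)\ne z\}\subseteq\bigcup_Q\bigl(g(X\setminus\Gamma_Q)\cap\Gamma_Q\bigr).
\]
The right-hand side is a countable union of $\nu_0$-null sets.

Finally, choose a compact set $E_0\subseteq\Gamma$ with $\nu_0(E_0)>0$, and put
\[
c=\nu_0(E_0)^{-1/k},\qquad E=cE_0,\qquad \nu(S)=c^k\nu_0(E_0\cap c^{-1}S).
\]
The properties just proved are preserved by this restriction and rescaling, so $(E,\nu)$ is as required.
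\end{proof}

The theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{t:char}]
Part (i) follows from Theorem~\ref{t:K}. For (ii), take the pair from Lemma~\ref{l:cantor}(b), and apply Lemma~\ref{l:measure} with $\theta(t)=0$ for $t\le1$ and $\theta(t)=1$ for $t>1$. For (iii), take the pair from Lemma~\ref{l:cantor}(a), and apply Lemma~\ref{l:measure} with the given $\theta$.

To prove (iv), let $E\subseteq A$ be a Souslin set, and put
\[
a=\sup_R\HH^k(E\cap R),
\]
where $R$ runs over the $\sigma$-compact rectifiable sets. It suffices to show that $\mu(tE)<\infty$ implies $\mu(tE)=t^ka$. Theorem~\ref{t:K} gives $\mu(tE)\ge t^ka$.

The formula $\rho(B)=\mu(t(E\cap B))$ defines a finite Borel measure. It vanishes on Borel sets disjoint from the measurable set $E$, so it is carried by $E$. The $\sigma$-compact rectifiable sets are closed under countable unions, so one of them, say $R$, has maximal $\rho$ measure. The restriction of $\rho$ to $\RR^n\setminus R$ is then purely unrectifiable and carried by $A$. By assumption it is zero. Using Theorem~\ref{t:K} again, we obtain
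\[
\mu(tE)=\mu(t(E\cap R))=t^k\HH^k(E\cap R)\le t^ka.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $k<n$, the $n$-dimensional Lebesgue measure on $[0,1]^n$ is purely unrectifiable. So Theorem~\ref{t:char}(iii) applies to $A=[0,1]^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:close}]
Let $(E,\nu)$ be the pair from Lemma~\ref{l:graph}. Then $1=\nu(E)\le\HH^k(E)<\infty$, and Lemma~\ref{l:measure} gives the required measure.
\end{proof}

\begin{remark}
The assumption $k<n$ is necessary. For $k=n$ every set is rectifiable, so Lebesgue measure is the only Kolmogorov measure. Note also that Theorem~\ref{t:char}(ii) contains a converse of Theorem~\ref{t:K}: if all Kolmogorov measures agree on the compact subsets of a Souslin set $A$, then $A$ is rectifiable. Indeed, otherwise $\mu$ and $S\mapsto2^{-k}\mu(2S)$ take the values $0$ and $\infty$ on the set $E$ given by (ii).
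\end{remark}

\section{Open Questions}\label{s:open}

We do not know whether the cases (ii) and (iv) of Theorem~\ref{t:char} can occur together. On such a set the scaling law would fail, but only through infinite values.

\begin{question}
Is there a Souslin set in $\RR^n$ that is not rectifiable and carries no purely unrectifiable Borel probability measure?
\end{question}

Our second question asks for a set that combines features of Theorems~\ref{t:main} and~\ref{t:close}.

\begin{question}
Can the set $E$ in Theorem~\ref{t:main} be chosen with $0<\HH^k(E)<\infty$?
\end{question}

Taking $\theta=0$ shows that every Lipschitz image of such a set in $\RR^k$ must be Lebesgue null. The set in Lemma~\ref{l:graph} does not qualify, since its projection has positive measure.

\end{document}
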